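# Scalar Curvature, Conjugacy Radius and Injectivity Radius without Spin or Dimension Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Gromov's injectivity radius theorem for distance decreasing maps in two ways.

$\bullet_{conj}$ For two-dimensional homology classes, the upper bound on the sectional curvature is dropped, the injectivity radius is replaced by the *conjugacy radius*, and the constant stays sharp. In particular, complete open 3-manifolds with $Sc\ge 2$ have $conj.rad\le\pi$, as Gromov conjectured. So do all metrics with $Sc\geq 2$ on $S^2\times\mathbb T^{n-2}$, for every $n$.

$\bullet_{inj}$ For classes of every dimension, both the *spin condition* and the *restriction $n\le 8$* are removed.

**Contents.** 1. Definitions, Main Theorem and Examples. 2. Short Discs and Poincaré's Geodesic. 3. Descent through Singular $\mu$-Bubbles. 4. Cones and Families of Maps to Spheres. 5. References.

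## 1. Definitions, Main Theorem and Examples

*Radii.* The inequality $conj.rad_p(P)\ge R$ means that $\exp_p$ is a local diffeomorphism on the open $R$-ball in $T_pP$. The inequality $inj.rad_p(\tilde P)\ge R$ means that the exponential map of the universal covering, at a lift of $p$, embeds this ball. When $p$ is omitted, we take the infimum over $p$.

*Weighted scalar curvature.* For a smooth function $\psi$ on $(X,g)$, put
$$Sc_\psi=Sc-2\Delta\psi-|\nabla\psi|^2,\qquad \Delta_\psi=\Delta+\langle\nabla\psi,\nabla\,\cdot\,\rangle .$$
A warped metric $g+\sum\varphi_i^2dt_i^2$ on $X\times\mathbb T^j$ has scalar curvature at most $Sc_\psi$ for $\psi=\sum\log\varphi_i$. So our results apply to Gromov's stabilized curvature $Sc^\rtimes$ as well as to $Sc$.

*Boxes.* A *box* is an oriented Riemannian manifold $X$ of dimension $n=m+k$, without boundary and usually incomplete, together with a smooth proper map
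$$u:X\to\prod_{i=1}^k(-d_i/2,\,d_i/2),\qquad |\nabla u_i|\le1 .$$
Its *class* $h\in H_m(X)$ is the class of a regular fibre. For $k=0$, the manifold is closed and $h=[X]$.

The maps to cubes which define the multispread $\tilde\square^\perp(h)$ in [Gr2022] give boxes, by smoothing the distances to the faces. Thus $\sum d_i^{-2}$ below may be replaced by $k/\tilde\square^\perp(h)^2$.

**Green's inequality** [G1963] states that closed $n$-manifolds satisfy $\inf Sc\cdot conj.rad^2\le n(n-1)\pi^2$. Gromov [Gr2022, 1.A] conjectured that each "large direction" of the manifold, such as a circle factor or an end, lowers $n$ in this bound by one.

His main theorem in this direction [Gr2022, 4.C], in the form in which it is applied in 4.D and 4.E there, concerns the injectivity radius. It assumes an upper bound on the sectional curvature, $n\le8$ (unless $k=0$), and a spin universal covering (unless $m\le3$). We prove the following.

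**1.A. Radius Theorem.** *Let $X$ be a box of any dimension $n=m+k$, with class $h\in H_m(X)$ and $Sc_\psi\ge\sigma$. Let $f:X\to P$ be a smooth 1-Lipschitz map to a complete connected Riemannian manifold, and let $\rho>0$. Assume one of the following.*

**(i)** *$m=2$, $f_*h\ne0$ in $H_2(P;\mathbb Z)$, and $conj.rad_p(P)\ge\pi\rho$ for all $p\in f(X)$.*

**(ii)** *$m\ge2$, $f_*h\ne0$ in $H_m(P;\mathbb Q)$, and on the $8\rho$-neighbourhood of $f(X)$ one has $sect.curv(P)\le\rho^{-2}$ and $inj.rad_p(\tilde P)\ge\pi\rho$.*

*Then*
$$\sigma\le\frac{m(m-1)}{\rho^2}+\sum_{i=1}^k\frac{4\pi^2}{d_i^2}.$$

*Sharpness.* Equality holds for the projection $S^m(\rho)\times\prod(-d_i/2,d_i/2)\to S^m(\rho)$, with $\psi=2\sum\log\cos(\pi u_i/d_i)$.

**1.B. Corollary: Closed and Open Examples.** *Let $X$ be a complete Riemannian manifold of dimension $m+k$, $m\geq2$, of one of two types.*

**(a)** *$X$ is closed and oriented, and admits a map $\phi$ to a closed oriented $k$-manifold $Z$ with $sect.curv\le0$, such that $\phi_*\ne0$ on $H_k(X;\mathbb Q)$.*

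**(b)** *$X$ is diffeomorphic to $\mathbb T^{k-1}\times N$, where $N$ is a connected non-compact $(m+1)$-manifold.*

*If $m=2$, then*
$$\inf Sc(X)\cdot conj.rad(X)^2\le2\pi^2 .$$
*For every $m$, if $sect.curv(X)\le\kappa$ and $\inf Sc(X)>m(m-1)\kappa>0$, then $inj.rad(\tilde X)<\pi/\sqrt\kappa$.*

*Proof.* (a) Make $\phi$ smooth and pull back the universal covering $\tilde Z$ to a covering $\hat X\to X$. The composition of $\hat X\to\tilde Z$ with $\exp^{-1}:\tilde Z\to\mathbb R^k$ is proper and Lipschitz. So $\hat X$ contains boxes with all $d_i$ arbitrarily large. Their classes project to the Poincaré dual of the pullback of the orientation class of $Z$, which is rationally non-zero. Apply 1.A with $P=X$.

(b) Passing to a double covering, assume $N$ oriented. Let $P=X\setminus(\mathbb T^{k-1}\times\{x_0\})$, with the metric made complete by a change near the removed torus. This torus has codimension at least 3, so $\pi_1(P)=\pi_1(X)$.

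Take a smooth proper 1-Lipschitz function $\ell\geq 0$ on $X$. On the covering $\mathbb R^{k-1}\times N$, the Euclidean coordinates have bounded gradients over the band $\{L<\ell<2L\}$. Rescaled and combined with $\ell$, they give boxes with all $d_i=L$, far from the removed torus. For large $L$, a fibre bounds a compact domain of $N$ containing $x_0$. It is non-zero in $H_m(N\setminus x_0;\mathbb Q)$ because $N$ is non-compact. Apply 1.A and let $L\to\infty$. QED.

**Plan of the Paper.** Section 2 contains the new geometric ingredient for (i). It gives a sharp lower bound, in terms of the conjugacy radius, for the areas of certain discs. It also cuts a surface with $Sc_\psi\ge2$ into two discs that violate this bound. Section 3 descends from dimension $n$ to dimension $m$ and completes the proof of (i). Section 4 proves (ii) by a second descent, performed on a cone over the outcome of the first.

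### 1.1. Earlier Results and Remaining Questions

**(a)** For $S^2\times Z$ and $n\le8$, Gromov obtained $\inf Sc\cdot inj.rad(\tilde X)^2\le4\pi^2(n-1)/n$, and left the constant $2\pi^2$ as a problem [Gr2022, 1.1(b)]. Richard [Ri2024] proved bounds with the same non-sharp constant for further manifolds.

For open 3-manifolds with $Sc\ge6$, Ge and Li [GeLi2026] proved $conj.rad\le2\pi/3$. Corollary 1.B gives the optimal value $\pi/\sqrt3$, attained by $S^2(1/\sqrt3)\times\mathbb R$. Sharp bounds for open manifolds were known under stronger curvature assumptions: $Ricci\ge0$ [LiC2026], or positive bi-Ricci curvature in dimension four [LiR2026].

**(b)** For $P=S^m$, part (ii) is a Llarull type inequality. Without spin, this case is due to Wang, Wang, Xie and Zhu [WWXZ2026], and to G. Zhu [Zhu2026] in the presence of torus factors. Cube inequalities in all dimensions are proved in [BZ2026] and [Bi2026]. What is new in (ii) is the general target $P$. Here $df$ may have rank $n$, while the constant must be $m(m-1)$.

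**(c)** Theorem 4.C of [Gr2022] is also formulated for area decreasing maps and for classes with infinite supports. For a fixed number $j$ of warping circles, it carries a factor $(n+j-1)/(n+j)$ in front of $4\pi^2$. We do not treat these variants. Whether the sectional curvature bound can be dropped for $m\ge3$ remains open.

## 2. Short Discs and Poincaré's Geodesic

Let $\Sigma$ be a closed connected Riemannian surface. Let $f:\Sigma\to P$ be a smooth 1-Lipschitz map to a complete manifold with $conj.rad_p(P)\ge R$ for all $p\in f(\Sigma)$. Write $B_x\subset T_{f(x)}P$ for the open $R$-ball.

By the Gauss lemma, a path of length $<R$ issuing from $f(x)$ has a unique lift to $B_x$ issuing from $0$. The lift depends continuously on the path and on $x$. This is the device behind Klingenberg's long homotopy lemma.

A *disc* is an embedded closed disc $D\subset\Sigma$ whose boundary is piecewise smooth without cusps. Call it *short* if $length(\partial D)<2R$. Call a short disc *trivial at $x\in\partial D$* if there is a continuous map $F:D\to B_x$ with $F(x)=0$, such that $\exp\circ F$ equals $f$ on $\partial D$ and is homotopic to $f|_D$ relative to $\partial D$.

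$\bullet_1$ *Triviality does not depend on $x$, and it is preserved when corners are rounded through short discs.*

Indeed, both halves of the boundary issuing from $x$ lift to $B_x$. As $x$ and $D$ vary, the ends of the two lifts move continuously and have the same image. Since $(x,V)\mapsto(x,\exp_{f(x)}V)$ is a local diffeomorphism, coincidence of these ends is an open and closed condition. When they coincide, the lifted loop has a filling $F$ in the convex set $B_x$, unique up to homotopy. The sphere formed by $f|_D$ and $\exp\circ F$ then varies by a homotopy.

$\bullet_2$ *Let a simple arc cut a short disc $D$ into two short trivial discs. Then $D$ is trivial. Likewise, if a simple closed curve cuts $\Sigma$ into two short trivial discs, then $f$ is null-homotopic.*

Take for $x$ an end of the arc, or any point of the curve. By uniqueness of lifts, the two maps $F$ agree along the cut. So they glue, and so do the homotopies.

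$\bullet_3$ *There is $r_0>0$ such that a short disc contained in the $r_0$-ball around one of its boundary points is trivial.*

Here one takes $F=\exp^{-1}\circ f$. We choose $r_0<inj.rad(\Sigma)/2$.

**2.A. Hemisphere Inequality.** *Every non-trivial short disc has area at least $2R^2/\pi$.*

We use Pu's inequality $area\ge\frac2\pi\,systole^2$ for Riemannian projective planes [Pu1952], applied to discs as in [Gr1983, 5.5]. By approximation it holds for continuous metrics. The extremal choice of a disc is modelled on the planar separator argument of Alon, Seymour and Thomas [AST1994].

*Proof.* Suppose non-trivial short discs exist. Fix a small $r>0$, put $\delta=r/24$, and consider on these discs the functional
$$J(D)=area(D)+\delta\cdot length(\partial D).$$
Choose such a disc $D$, smooth by $\bullet_1$, with $J(D)<\inf J+\delta r$. Let $L=length(\partial D)$.

*There are no substantial shortcuts.* We claim that
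$$dist_D(x,y)\ge dist_{\partial D}(x,y)-r\qquad\text{for }x,y\in\partial D. \tag{1}$$
Otherwise a simple arc from $x$ to $y$ cuts $D$ into two discs with perimeters $<L-r$. One of them is non-trivial by $\bullet_2$. Its $J$ is less than $J(D)-\delta r$, which is impossible.

*Application of Pu's inequality.* Attach to $D$ the cylinder $\partial D\times[0,w]$, where $w=2\sqrt{Rr}$. Note that $\sqrt{a^2+w^2}\ge a+r/2$ for $0\le a\le R$.

A path which joins two points of the new boundary and meets $D$ crosses the cylinder twice. The two crossings make up for the $r$ in (1). So no path in the enlarged disc is shorter than the boundary distance between its ends.

Identify opposite points of the new boundary. In the resulting projective plane, every loop can be pushed to the image of the boundary without increase of length. So the systole is $L/2$, and
$$area(D)\ge L^2/2\pi-2Rw. \tag{2}$$

*The perimeter is nearly $2R$.* First, $area(D)$ has a positive lower bound independent of small $r$. If $L\ge r_0$, this follows from (2). If $L<r_0$, then by $\bullet_3$ the disc contains the complement of an $r_0$-ball.

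The $r$-neighbourhood of $\partial D$ has area $O(r)$. Hence some $x\in D$ is at distance exactly $r$ from $\partial D$. Join the ball $B(x,r/2)$ to $\partial D$ by a thin strip along a shortest segment. This gives a disc $D_1$ of area $>r^2/2$, cut from $D$ by an arc of length $<6r$. It is trivial by $\bullet_3$.

If $L\le2R-6r$, the remaining disc is short, hence non-trivial by $\bullet_2$. Its $J$ is smaller than $J(D)$ by at least $r^2/2-6\delta r>\delta r$, which is impossible. So $L>2R-6r$.

Every non-trivial short disc $D_0$ now satisfies
$$area(D_0)+2R\delta+\delta r\ge J(D)\ge(2R-6r)^2/2\pi-2Rw .$$
Let $r\to0$. QED.

**Preparation for 2.B.** We use Croke's solution of Poincaré's problem ([Cr1982], with a simpler proof in [HM1996]):

*On a 2-sphere of positive curvature, there is a shortest curve among the smooth simple closed curves which divide the total curvature in half, and it is a geodesic.*

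**2.B. Equator Lemma.** *A closed connected oriented surface with $Sc_\psi\ge2$ contains a smooth simple closed curve of length $\le2\pi$ which divides it into two discs, each of area $\le2\pi$.*

*Proof.* The Gauss curvature $\tilde K$ of $\tilde g=e^{2\psi}g$ satisfies
$$e^{2\psi}\tilde K=K-\Delta\psi\ge1+\tfrac12|\nabla\psi|^2. \tag{3}$$
So the surface is a sphere. Let $\gamma$ be Poincaré's geodesic for $\tilde g$. The left side of (3) has $g$-integral $2\pi$ over each side of $\gamma$. This gives the area bounds.

Let $s\in[0,L]$ be the $g$-arclength on $\gamma$. Suppose a normal variation $\varphi$ satisfies $\int_\gamma\tilde K\varphi\, e^\psi ds=0$. It can be corrected at second order so that the varied curves still bisect the total curvature. Since $\gamma$ is a geodesic, the correction does not affect the second variation of $\tilde g$-length. Hence
$$\int_\gamma\big(|\varphi'|^2-e^{2\psi}\tilde K|\varphi|^2\big)e^{-\psi}ds\ge0. \tag{4}$$
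This holds for complex $\varphi$ too, by adding the real and imaginary parts.

As in Hersch's balancing argument, take
$$\varphi=e^{\psi/2}z,\qquad z=e^{i\omega s}-a,\qquad\omega=2\pi/L,$$
with $a\in\mathbb C$ fixed by the constraint. It is an average of $e^{i\omega s}$ with a positive weight, so $|a|<1$.

Put $v=\psi'/2$. By (3), the integrand in (4) is at most
$$|z'+vz|^2-(1+2v^2)|z|^2=|z'|^2+2v|z||z|'-v^2|z|^2-|z|^2\le|z'|^2+(|z|')^2-|z|^2 .$$
The mean of $\sin^2\theta/(1+|a|^2-2|a|\cos\theta)$ over the circle is $1/2$. So the mean of $(|z|')^2$ is $\omega^2|a|^2/2$, and (4) gives
$$\omega^2\left(1+|a|^2/2\right)\ge1+|a|^2 .$$
Therefore $\omega\ge1$, that is, $L\le2\pi$. QED.

**2.C. Theorem.** *Let $\Sigma$ be a closed connected oriented surface with $Sc_\psi\ge2$. Let $f:\Sigma\to P$ be a smooth 1-Lipschitz map to a complete manifold with $conj.rad_p(P)\ge R>\pi$ along $f(\Sigma)$. Then $f$ is null-homotopic.*

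*Proof.* The two discs of 2.B are short and have areas $\le2\pi<2R^2/\pi$. They are trivial by 2.A, and $\bullet_2$ applies. QED.

## 3. Descent through Singular $\mu$-Bubbles

The scheme is the Schoen–Yau descent, with $\mu$-bubbles and weights as in [Gr2021, §5]. Singular sets were first treated by functions blowing up along them in [BHHSZ2026] and [BW2026]; see also [BZ2026]. We blow up the prescribed mean curvature rather than the metric. This is in the spirit of the shielding of Lesourd, Unger and Yau, and of [Bi2026], where the idea is credited to a preprint of OpenAI.

We need a version that stops in an arbitrary dimension $m$, so we give a full proof.

**Preparation for 3.A.** Fix the following data:

- an integer $m\ge0$ and a Riemannian manifold $P$, not necessarily complete;
- a smooth proper map $\zeta:Z\to P$ with $\dim P-\dim Z\ge m-6$, whose image we denote by $E$;
- a continuous function $A\ge0$ on $P\setminus E$.

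A *$k$-configuration* is an oriented Riemannian $(m+k)$-manifold $M$ without boundary, with smooth maps
$$\psi:M\to\mathbb R,\qquad H:M\to\mathbb R^k,\qquad\chi:M\to[0,\infty),\qquad f:M\to P,$$
subject to two conditions.

$\bullet_{tame}$ The map $F=(H,\chi)$ is proper, and for some constant $C$,
$$|dF|\le C(1+|F|)^{3/2},\qquad Sc_\psi\ge-\tfrac12|F|^2-C .$$

$\bullet_{supp}$ The set $f(\operatorname{supp}\chi)$ lies in a compact subset of $P\setminus E$.

Let $\|\cdot\|_1$ be the trace norm, that is, the sum of the singular values. The *curvature* of the configuration is
$$\mathcal K=Sc_\psi+|H|^2-2\|dH\|_1+\chi^2-2|\nabla\chi|-(A\circ f)\chi .$$

The function $\chi$ is proper on the fibres of $H$. So the $f$-image of a regular fibre defines an element of $H_m(P,P\setminus E)$, independent of the fibre. We call it the *class* of the configuration.

The two conditions give $\mathcal K\ge|F|^2/4-const$. Hence $\inf\mathcal K$ changes little under two kinds of *small perturbations*: adding a small constant to $H$, and composing $f$ with a compactly supported diffeomorphism close to the identity. Neither changes the class.

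**3.A. Descent Theorem.** *Given a $k$-configuration with $\inf\mathcal K>\sigma$ and $\sup\|df\|<\lambda$, there is a 0-configuration with the same class which satisfies the same two inequalities.*

*If $\zeta$ is the identity of $P$ (which requires $m\le6$), the new manifold is a closed submanifold of $M$ with the induced metric, $\chi=0$, and the new map is the restriction of $f$.*

*Proof.* It suffices to pass from $k$ to $k-1$. Write $H=(H_1,H')$ and $T=(H',\chi)$. After a small perturbation, $0$ is a regular value of $H_1$.

**Step 1: Truncation.** Fix a smooth non-decreasing function $\omega:[0,2)\to[1,\infty)$, equal to $1$ on $[0,1]$ and to $(2-t)^{-2}$ near $2$. Then $\omega'\le const\cdot\omega^{3/2}$.

Take a large $R$ such that $\pm2R$ are regular values of $H_1$. On $\{|H_1|<2R,\ |T|<2R\}$, replace $F$ by $\hat F=(\mu,\hat H',\hat\chi)$, where
$$\mu=\omega(|H_1|/R)\,H_1,\qquad(\hat H',\hat\chi)=\omega(|T|/R)\,T .$$
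Nothing changes where $|F|\le R$. Elsewhere, let $\bar\omega$ be the larger of the two factors. Then
$$|\hat F|\ge\max(|F|,\bar\omega R),\qquad|d\hat F|\le C'(\bar\omega R)^{3/2}\le C'|\hat F|^{3/2},$$
with $C'$ independent of $R$. So for large $R$, the new curvature $\hat{\mathcal K}$ is at least $|\hat F|^2/4$ there, and $\inf\hat{\mathcal K}>\sigma$.

**Step 2: The bubble.** Let $\Omega_0=\{H_1<0\}$, and let $\mathcal B$ be the compact set $\{|H_1|\le2R,\ |T|\le3R\}$. Among sets $\Omega$ with $\Omega\triangle\Omega_0\subset\mathcal B$, minimize
$$\int_{\partial^*\Omega}e^\psi+\int_{\Omega\triangle\Omega_0}|\mu|e^\psi,$$
where the perimeter is taken in a relatively compact neighbourhood of $\mathcal B$.

For $R'<2R$ close to $2R$, the weighted divergence of $\nabla H_1/|\nabla H_1|$ is smaller than $|\mu|$ in absolute value on $\mathcal B\cap\{|H_1|\ge R'\}$. By the divergence theorem, replacing $\Omega$ by $\Omega_0$ in this region does not increase the functional. So a minimizer exists, with $\Omega\triangle\Omega_0\subset\{|H_1|\le R'\}$.

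Put $d=m+k-1$. By the regularity theory of almost minimizing boundaries [Ma2012, Part III], the set $\partial\Omega\cap\{|T|<3R\}$ is the union of a smooth oriented $d$-manifold $\Sigma$ and a relatively closed set $\mathcal S$ of Hausdorff dimension $\le d-7$. The set $\mathcal S$ is empty if $d\le6$.

Let $\nu$ be the outer normal and $\mathsf h$ the mean curvature of $\Sigma$. Then $\mathsf h+\partial_\nu\psi=-\mu$. Stability says that $-\Delta^\Sigma_\psi-\mathcal V\ge0$ on compactly supported functions, where
$$\mathcal V=|\mathrm{II}|^2+Ric(\nu,\nu)-\nabla^2\psi(\nu,\nu)-\partial_\nu\mu .$$
The Gauss equation turns this into
$$2\mathcal V=Sc^M_\psi-Sc^\Sigma_\psi+|\mathrm{II}|^2+\mu^2-2\partial_\nu\mu .$$

On each component of $\Sigma$ there is a function $v>0$ with $-\Delta_\psi v\ge\mathcal Vv$. On a compact component, take the first eigenfunction. On the others, use the exhaustion argument of [FS1980], which does not need completeness. Then
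$$Sc^\Sigma_{\psi+\log v}\ge Sc^M_\psi+\mu^2-2\partial_\nu\mu+|\nabla\log v|^2 .$$
For $d=0$ this is the second derivative test, with $v=1$.

The trace norm of a block matrix is at least the sum of the trace norms of its diagonal blocks. So $\|d(\mu,\hat H')\|_1\ge|\partial_\nu\mu|+\|d\hat H'|_{T\Sigma}\|_1$. Hence, on $\Sigma\cap\{|T|<2R\}$, the curvature expression $\mathcal K_\Sigma$ of $(\psi+\log v,\hat H',\hat\chi,f)$ satisfies
$$\mathcal K_\Sigma\ge\hat{\mathcal K}+|\nabla\log v|^2. \tag{5}$$

**Step 3: General position.** The set $\mathcal S_0=\mathcal S\cap\{|T|\le2R\}$ is compact. Choose a family of diffeomorphisms $\phi_s$ of $P$, $s\in\mathbb R^J$, supported in a compact set, with $\phi_0=id$. Require $s\mapsto\phi_s(p)$ to be a submersion for small $s$ and all $p$ near $f(\mathcal B)$.

The triples $(x,z,s)$ with $\phi_sf(x)=\zeta(z)$ form a manifold that projects submersively to a neighbourhood of $\mathcal B$. Its part over $\mathcal S_0$ has Hausdorff dimension at most
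$$(d-7)+J-(m-6)<J+k-1 .$$
So for almost all small $(s,a)\in\mathbb R^J\times\mathbb R^{k-1}$, no point of $\mathcal S_0$ has both $H'=a$ and $\phi_sf\in E$. If $\zeta=id$, we can take $s=0$.

Fix a generic such pair. Rename $\phi_sf$ as $f$, and replace $\hat H'$ by $H''=\hat H'-a$. Both (5) and $\inf\hat{\mathcal K}>\sigma$ persist.

Choose a compactly supported smooth function $b:M\to[0,1]$ which equals $1$ near $\mathcal S_0\cap f^{-1}(E)$, such that $\chi=0$ and $H'\ne a$ near $\operatorname{supp}b$. For $k=1$, take $b=0$.

On $\operatorname{supp}b\cap\{|T|<2R\}$, the unit vector $e=H''/|H''|$ is the direction of $H'-a/\omega(|T|/R)$. This vector is bounded away from zero and has bounded derivative. So $de$ is bounded.

Choose a neighbourhood $U$ of $\mathcal S_0$ such that $f(U\cap\operatorname{supp}(1-b))$ lies in a compact subset of $P\setminus E$. Let $C_1$ be an upper bound on $U\cap\{|T|<2R\}$ for
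$$4|\nabla b|+2b\|de\|_1+(1-b)A\circ f .$$

**Step 4: Shielding.** The following lemma is proved below.

**3.B. Lemma.** *For every $\varepsilon>0$ there are smooth functions $G\ge1$, $t\ge0$, $\xi_0\ge0$ on $\Sigma$ with these properties: $t\ge2$ near $\mathcal S_0$; $\xi_0$ is supported in $U$; $\xi_0\ge1$ wherever $t>0$; and on $\{t<1\}$ the function $\xi=\xi_0/(1-t)^2$ satisfies*
$$\tfrac12|\nabla\log G|^2-\frac{\Delta_\psi G}{G}+\tfrac12\xi^2-2|\nabla\xi|-C_1\xi\ge-\varepsilon. \tag{6}$$

Define the new configuration on $M_\circ=\Sigma\cap\{|T|<2R,\ t<1\}$ by
$$\psi_\circ=\psi+\log v+\tfrac12\log G,\qquad H_\circ=H''+b\,\xi e,\qquad\chi_\circ=\hat\chi+(1-b)\xi .$$

Adding $\frac12\log G$ to the weight changes the weighted scalar curvature by
$$-\frac{\Delta_\psi G}G+\tfrac34|\nabla\log G|^2-\langle\nabla\log v,\nabla\log G\rangle\ \ge\ -\frac{\Delta_\psi G}G+\tfrac12|\nabla\log G|^2-|\nabla\log v|^2 .$$
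Also,
$$|H_\circ|^2+\chi_\circ^2\ge|H''|^2+\hat\chi^2+\tfrac12\xi^2. \tag{7}$$
The remaining terms of the curvature decrease by at most $2|\nabla\xi|+C_1\xi$. So (5) and (6) give $\mathcal K_\circ\ge\hat{\mathcal K}-\varepsilon$, and $\inf\mathcal K_\circ>\sigma$ for small $\varepsilon$.

The closure of $M_\circ$ is a compact subset of the smooth manifold $\Sigma$. So $Sc_{\psi_\circ}$ is bounded and $|\nabla\xi|\le const\cdot(1+\xi)^{3/2}$. The right side of (7) tends to infinity at the frontier of $M_\circ$. This proves $\bullet_{tame}$. The choice of $U$ gives $\bullet_{supp}$.

**Step 5: The class.** The maps $H_\circ$ and $H''$ have the same zeros in $M_\circ$, and they agree near these zeros. Consider the compact set
$$\Gamma=\{H''=0,\ |H_1|\le R'\}\cap f^{-1}(E).$$
It misses $U$, since $b=1$ on $U\cap f^{-1}(E)$. So near $\Gamma$ we have $\partial\Omega=M_\circ$ and $H''=H'-a$.

Slice the integral current $\Omega-\Omega_0$ by $H''=0$, which is possible for generic $a$. Cut the slice off outside a neighbourhood of $\Gamma$ and push it forward by $f$. The result is a homology, modulo $P\setminus E$, between the images of $H_\circ^{-1}(0)$ and $H^{-1}(0,a)$. So the class is unchanged.

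Finally, if $E=P$, then $\bullet_{supp}$ forces $\chi=0$. For $k=0$, properness of $F$ then means compactness. QED.

*Proof of 3.B.* If $\mathcal S_0$ is empty, take $G=1$ and $t=\xi_0=0$. Otherwise $d\ge7$; put $q=d-\frac52$.

Embed a neighbourhood of $\mathcal B$ isometrically in a Euclidean space. There $\Sigma$ has bounded mean curvature vector. If $\ell$ is the Euclidean distance from a point of $\mathcal S_0$, then on $\Sigma$
$$\Delta_\psi\ell^{-q}=-q\ell^{-q-2}\big(d-(q+2)|\nabla\ell|^2+O(\ell)\big)\le-q\ell^{-q-2}\big(\tfrac12-const\cdot\ell\big).$$
So for every $\Lambda>0$ there is $C_\Lambda$, independent of the point, with $\Delta_\psi\ell^{-q}\le-\Lambda\ell^{-q}+C_\Lambda$.

Since $q-4>d-7$, we can cover $\mathcal S_0$ by finitely many open balls $B(x_j,r_j)$, with $x_j\in\mathcal S_0$ and $r_j\le1$, so that $\sum r_j^{q-4}$ is as small as we wish. Put
$$a_j=2^q10^8r_j^{q-4},\qquad G=1+\sum_ja_j|x-x_j|^{-q}.$$
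Given $\Lambda$, take $\sum a_j$ so small that $\{G\ge2\}$ is relatively compact in $U$ and
$$-\Delta_\psi G/G\ge\Lambda(1-1/G)-\varepsilon. \tag{8}$$

On $B(x_j,2r_j)$ we have $G^{1/4}\ge100/r_j$. So in the metric $G^{1/2}g_\Sigma$, every path from $\{G\le4\}$ to $B(x_j,r_j)$ has length at least $100$. Smoothing a truncated multiple of the distance from $\{G\le4\}$ gives a function $t\geq0$ such that
$$t=0\text{ on }\{G\le3\},\qquad t\ge2\text{ on }\Sigma\cap\bigcup_j B(x_j,r_j),\qquad|\nabla t|\le G^{1/4}/20 .$$
Let $\xi_0$ be a fixed smooth non-decreasing function of $G$, equal to $0$ for $G\le2$ and to $G^{1/4}$ for $G\ge3$.

Where $G\ge3$, we have $|\nabla\xi|/\xi\le\frac14|\nabla\log G|+\xi/10$. Hence
$$2|\nabla\xi|\le\tfrac12|\nabla\log G|^2+\tfrac13\xi^2 .$$
Where $2\le G\le3$, we have $2|\nabla\xi|\le\frac12|\nabla\log G|^2+C_0$ with an absolute constant $C_0$. Moreover, $\xi^2/6-C_1\xi\ge-\frac32C_1^2$.

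With $\Lambda=2C_0+3C_1^2$, inequality (8) now gives (6) on $\{G\ge2\}$. On $\{G<2\}$ we have $\xi=0$, and (6) follows from (8) directly. QED.

**3.C. Corollary.** *Let $M$ be an oriented Riemannian $k$-manifold. If $\psi$ and $H:M\to\mathbb R^k$ satisfy $\bullet_{tame}$ with $\chi=0$, and $\deg H\ne0$, then*
$$\inf\big(Sc_\psi+|H|^2-2\|dH\|_1\big)\le0 .$$

*Proof.* Otherwise apply 3.A with $m=0$ and $P=Z$ a point. The class is the degree. We get a non-empty finite set of positive curvature, whereas the curvature of a finite set is zero. QED.

**3.D. From Boxes to Configurations.** Let $X$ be a box with $Sc_\psi\ge\sigma$, and put
$$\sigma_\square=\sigma-\sum4\pi^2/d_i^2 .$$
Take $c_i>2\pi/d_i$. Define diffeomorphisms $\vartheta_i:(-d_i/2,d_i/2)\to\mathbb R$ by
$$\frac1{\vartheta_i'}=\frac2{\vartheta_i^2+c_i^2}+\frac{\delta_i}{(1+\vartheta_i^2)^{3/4}},\qquad\vartheta_i(0)=0 .$$
The first term has integral $2\pi/c_i<d_i$ over $\mathbb R$, and $\delta_i>0$ is chosen to make the total integral $d_i$.

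Then $H=(\vartheta_i\circ u_i)_i$ and $\chi=0$ satisfy $\bullet_{tame}$, and $\mathcal K\ge\sigma-\sum c_i^2$. So for every $\sigma'<\sigma_\square$, the box gives a configuration with $\inf\mathcal K>\sigma'$, whose class is the image of $f_*h$.

**Proof of 1.A(i).** Suppose $\sigma_\square>\sigma'>2/\rho^2$. By 3.D and 3.A with $\zeta=id$, there is a closed oriented surface $Y\subset X$ with $f_*[Y]=f_*h\ne0$, carrying a weight with $Sc_\psi(Y)>\sigma'$.

Rescale both metrics so that $\sigma'$ becomes $2$. The lower bound $\pi\rho$ on the conjugacy radius becomes greater than $\pi$. By 2.C, the map $f$ is null-homotopic on each component of $Y$, a contradiction. QED.

## 4. Cones and Families of Maps to Spheres

We now prove 1.A(ii). The case $m=2$ follows from (i), since $conj.rad_p(P)\ge inj.rad_p(\tilde P)$. So let $m\ge3$.

The family of maps to spheres below is that of [GL1983, §13] and [Gr2022, §4]. Cones were used for the non-spin Llarull theorem in [WWXZ2026]. We take the cone only after descending to dimension $m$, and we leave the parameter space out of it. This is what produces the constant $m(m-1)$.

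**4.A. Radial Profiles.** *For $m\ge3$ and $\varepsilon>0$, there are an interval $I=(r_1,r_2)$, with $0<r_1<1<m<r_2<\infty$, and smooth functions $\tau,\eta\ge0$ on $I$ such that:*

- *$\tau$ is non-increasing, vanishes for $r\ge1$, and tends to $\infty$ at $r_1$;*
- *$\eta$ is non-decreasing, vanishes for $r\le m$, and tends to $\infty$ at $r_2$;*
- *$|\tau'|+\eta'\le const\cdot(1+\tau+\eta)^{3/2}$, and*
$$3|\tau'|+3r\tau\le\frac{m\tau}r+\frac{\tau^2}4+\frac\varepsilon{2r^2},\qquad2\eta'\le\eta+\frac{\eta^2}2+\frac\varepsilon{2r^2}. \tag{9}$$

*Proof.* Let $c(s)$ be a smooth cutoff, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Solve $\alpha'=\delta_0\,c(s)(1+\alpha)^{3/2}$ with $\alpha(0)=0$. The solution blows up in finite time. Put
$$\tau=\frac{\alpha(\log(r_0/r))}{r},\qquad\eta=\alpha(r-m).$$

Since $m\ge3$, the first inequality in (9) follows from $3\alpha'+3r_0^2\alpha\le\alpha^2/4+\varepsilon/2$. This holds for small $\delta_0$ and $r_0$.

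For $\delta_0\le1/8$, the second inequality follows from $2\delta_0\le\eta/2+\varepsilon/2r^2$. This holds for $r\ge m+5$, where $\eta\ge4\delta_0$. It holds for $r\le m+5$ if $\delta_0$ is small. QED.

**Preparation for the Proof of 1.A(ii).** Normalize $\rho=1$ and suppose that $\sigma_\square>m(m-1)$.

Shrink the box slightly, so that $f(X)$ is relatively compact. Multiply the metric of $X$ by a constant slightly greater than $1$. We then have, for some $\lambda$ and $\varepsilon>0$,
$$\sup\|df\|<\lambda<1,\qquad\sigma_\square>m(m-1)+\varepsilon .$$
Fix the profiles 4.A for this $\varepsilon$.

We may assume $P$ oriented. Otherwise replace it by the total space of its flat orientation line bundle, whose universal covering is $\tilde P\times\mathbb R$.

*The dual cycle.* Let $P_1$ be the open $0.1$-neighbourhood of $f(X)$. Let $P_2$ be a compact smooth domain lying between the $3.5$- and the $4$-neighbourhoods of $f(X)$. The class $f_*h$ is non-zero in $H_m(P_2;\mathbb Q)$.

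By Thom's theorem [Th1954], a non-zero multiple of every homology class of a finite pair is represented by a compact oriented manifold. With Lefschetz duality, this gives a smooth map
$$\zeta:(Z,\partial Z)\to(P_2,\partial P_2),\qquad\dim Z=\dim P-m,$$
where $Z$ is compact and oriented, and has non-zero intersection number with $f_*h$. Put $E=\zeta(Z)\cap P_1$.

*The parameter space.* Choose a Euclidean bundle $\mathcal N\to Z$ and an isometric trivialization $\zeta^*TP\oplus\mathcal N=Z\times\mathbb R^D$. Let $Q$ be the total space of $\mathcal N$ over the interior of $Z$. It is oriented, of dimension $D-m$. We write its points as $(z,w)$.

Let $\mathcal W\to P\times Q$ be the covering whose fibre over $(x,z,w)$ is the set of homotopy classes of paths from $\zeta(z)$ to $x$.

*The map to the sphere.* Let $\mathbf n\in S^D$ be the north pole. Let $St:\mathbb R^D\to S^D\setminus\{\mathbf n\}$ be the inverse stereographic projection, so that $St(0)=-\mathbf n$.

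Suppose the class of paths contains a geodesic with initial vector $V$, where $|V|<\pi$. This $V$ is unique by the injectivity radius bound. Put
$$\Phi_0=St\left(\tan\frac{|V|}2\cdot\frac V{|V|}+w\right).$$
At all other points of $\mathcal W$, put $\Phi_0=\mathbf n$. This map is continuous, and it is smooth where it differs from $\mathbf n$.

It is 1-Lipschitz in $x$. For $w=0$, this is Rauch's comparison theorem, which applies because $4+\pi<8$. Adding the orthogonal vector $w$ only decreases the conformal factor of $St$.

Compose $\Phi_0$ with a smooth $\lambda^{-1}$-Lipschitz self-map of $S^D$ which collapses a neighbourhood of $\mathbf n$ to $\mathbf n$, is the identity near $-\mathbf n$, and sends no other point to $-\mathbf n$. We get a smooth map $\Phi:\mathcal W\to S^D$.

We have $\Phi=-\mathbf n$ exactly where $V=0$ and $w=0$. Since $dist(P_1,\partial P_2)>\pi$, the part of $\{\Phi\ne\mathbf n\}$ over $P_1$ has compact closure $\mathcal C$ in $\mathcal W$.

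Fix $\delta>0$ so small that
$$\delta\left(1+2r_2+2y+2/r_1\right)\le y^2/2+\varepsilon/4r_2^2\qquad\text{for all }y\ge0. \tag{10}$$
Give $Q$ a complete metric with cylindrical ends. Scale it up until $|Sc(Q)|\le\delta$ and the derivative of $\Phi$ along $Q$ has trace norm $\le\delta$ over $P_1$.

Now $\mathcal W$ is complete and has finitely many components. So it carries a smooth proper function $\theta\ge0$ which vanishes near $\mathcal C$ and has $|\nabla\theta|\le\delta$.

*The map to Euclidean space.* On the part of $I\times\mathcal W$ over $P_1$, put
$$\mathcal H=(r+\eta)\Phi+(\tau+\theta)\mathbf n\in\mathbb R^{D+1}.$$
It vanishes exactly where $\Phi=-\mathbf n$ and $\tau(r)=r$. In particular, its zeros lie over $E$.

The direction $e=\mathcal H/|\mathcal H|$ has bounded derivative over each compact subset of $P_1\setminus E$. Indeed, $e=\mathbf n$ outside $\mathcal C$. On $\mathcal C$, it is the direction of $\mathbf n+(r/\tau)\Phi$ near $r_1$, where $(1/\tau)'$ is bounded, and it equals $\Phi$ near $r_2$.

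So there is a continuous function $A$ on $P_1\setminus E$ such that, at all points over $x$,
$$A(x)\ge2+2(D+1)\frac{r_2}{r_1}\|de\|. \tag{11}$$
Here $\|de\|$ is the operator norm for the product metric of $I\times\mathcal W$.

**Proof of 1.A(ii).** Apply 3.D and 3.A with the target $P_1$, the map $\zeta$ restricted to $\zeta^{-1}(P_1)$, and this $A$. We obtain a 0-configuration $(Y^m,\psi,\chi,f)$ with $\|df\|<\lambda$ and
$$Sc_\psi(Y)+\chi^2-2|\nabla\chi|-(A\circ f)\chi>m(m-1)+\varepsilon. \tag{12}$$
Its class in $H_m(P_1,P_1\setminus E)$ is that of $f_*h$. So $f:Y\to P_1$ has non-zero intersection number with $\zeta$.

Let $W\to Y\times Q$ be the pullback of the covering $\mathcal W$. On the oriented $(D+1)$-manifold $M=I\times W$, take the metric $dr^2+r^2g_Y+g_Q$, the weight $\Psi$ and the map $H$, where
$$\Psi=\psi+\beta(r),\qquad\beta'=-r-\tau/2,\qquad H=\mathcal H+\frac\chi r\,e .$$
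We show that these contradict 3.C.

*Curvature.* The formula for the scalar curvature of a cone gives
$$Sc_\Psi(M)=\frac{Sc_\psi(Y)-m(m-1)}{r^2}+Sc(Q)+2(m+1)-r^2-|\tau'|+\frac{m\tau}r-r\tau-\frac{\tau^2}4. \tag{13}$$
Since $\theta\neq0$ only where $\Phi=\mathbf n$, we have
$$|H|^2\ge(r+\eta-\tau)^2+\chi^2/r^2 .$$
The map $\Phi$ is 1-Lipschitz along $(Y,g_Y)$, which has dimension $m$. Together with (11), this gives
$$2\|dH\|_1\le2\Big(1+\eta'+|\tau'|+\frac{m(r+\eta)}r+\delta(r+\eta)+\frac\delta{r_1}\Big)+\frac{2|\nabla\chi|+(A\circ f)\chi}{r^2}.$$

Combine these three relations. The terms $r^2$ and $2(m+1)$ cancel. By (12), the terms coming from $Y$ contribute at least $\varepsilon/r^2$.

The functions $\tau$ and $\eta$ have disjoint supports, and $2r-2m/r\ge1$ for $r\ge m$. So by (9), the profile terms contribute
$$\Big(\tfrac34\tau^2+\frac{m\tau}r-3|\tau'|-3r\tau\Big)+\Big(\eta^2+\big(2r-\tfrac{2m}r\big)\eta-2\eta'\Big)\ge\frac{\eta^2}2-\frac\varepsilon{2r^2}.$$
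The term $Sc(Q)$ and the terms containing $\delta$ are controlled by (10) with $y=\eta$. Altogether,
$$Sc_\Psi+|H|^2-2\|dH\|_1\ge\varepsilon/4r_2^2>0 .$$

*Tameness.* We have $|H|\ge\max(|r+\eta-\tau|,\theta)+\chi/r$. So $\tau,\eta,\theta,\chi\le const\cdot(1+|H|)$, and $H$ is proper. The bound on $dH$ above, together with 4.A and $\bullet_{tame}$, $\bullet_{supp}$ for $Y$, gives $|dH|\le const\cdot(1+|H|)^{3/2}$. Finally, (13) gives
$$Sc_\Psi\ge-\frac{\chi^2}{2r^2}-\frac{\tau^2}4-const\cdot(1+\tau)^{3/2}\ge-\tfrac12|H|^2-const .$$

*Degree.* The zeros of $H$ are those of $\mathcal H$, and $\chi=\theta=0$ near them. The function $\tau(r)-r$ has exactly one zero, and it is simple. Up to sign, the degree is therefore the algebraic number of zeros of
$$(y,z,w)\mapsto\exp_{\zeta(z)}^{-1}f(y)+w,$$
where the inverse exponential is taken near the diagonal. This is the intersection number of $f$ and $\zeta$, which is non-zero.

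We have contradicted 3.C. Hence $\sigma_\square\le m(m-1)$. QED.
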